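\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\End}{\mathsf{End}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\sHom}{\underline{\mathsf{Hom}}}
\newcommand{\Rad}{\mathsf{Rad}}
\newcommand{\Soc}{\mathsf{Soc}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\title{Small Cartan invariants and blocks with\\ basic algebra of dimension 17 or 18}
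\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
Suppose that some row of the Cartan matrix of a block has diagonal entry at least three, while its other entries are at most one. We prove that the defect groups are cyclic if the block has at least three simple modules, and in most cases if it has two. As an application, we determine the six Morita equivalence classes of blocks with non-cyclic defect groups whose basic algebra has dimension $17$ or $18$.
\end{abstract}

\maketitle

\section{Introduction}

The problem of deciding which small symmetric algebras are basic algebras of blocks of finite groups goes back to Linckelmann~\cite{L18}. Together with Linckelmann and Murphy~\cite{LM}, his paper covers the dimensions up to twelve. Sambale~\cite{S21} reached dimension fourteen, and Benson and Sambale~\cite{BS} reached dimension sixteen, in each case up to some questions about tame blocks or Brauer trees.

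The principal tool of \cite{BS} is its Theorem~1.1: a wild block has no simple module $S$ with $c_{S,S}=3$ and $c_{S,T}\le1$ for all $T\not\cong S$. Theorems~5.1 and~5.2 there treat some further matrices of size two and three. Our first result allows $c_{S,S}$ to be arbitrarily large. It is proved in Section~\ref{se:Cartan}.

\begin{theorem}\label{th:row}
Let $B$ be a block of a finite group with $l(B)\ge2$. Suppose that $B$ has a simple module $S$ with $c_{S,S}\ge3$ and $c_{S,T}\le1$ for every simple module $T\not\cong S$. Then $B$ has cyclic defect groups, except possibly when all of the following hold:
\begin{enumerate}[\rm (1)]
\item the Cartan matrix of $B$ is $\sm a112$ with $a\ge25$;
\item $B$ is not a principal block;
\item some decomposition number $d_{\chi,S}$ is larger than one.
\end{enumerate}
\end{theorem}

Thus there are no exceptions if $l(B)\ge3$, or if $B$ is principal. We know of no exception at all, but we have not been able to rule out the remaining case. The bound $c_{S,S}\ge3$ is sharp: the group algebra of $\mathbb F_q\rtimes\mathbb F_q^\times$ in the defining characteristic has $c_{S,S}=2$ and $c_{S,T}=1$ for all $S\not\cong T$.

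The Auslander--Reiten quiver alone does not seem to give Theorem~\ref{th:row}. By Kawata~\cite{Ka}, a decomposable heart in a wild block forces some projective module to be uniserial, but this does happen (see \cite[Remark~2.4]{KL}). We show instead that $\Ext^*(S,S)$ would be too large for a finite group. The model is the behaviour of commutative Gorenstein rings under factoring out the socle~\cite{LA} and under connected sums~\cite{AAM}. Since $\End(P_S)$ need not be commutative, those results are not available, and we construct the required complexes directly.

Dimension $17$ is discussed in \cite[Section~6]{BS}, where the blocks with Cartan matrix $\sm{13}112$ or $\sm9332$ are left undetermined. We settle both cases, and also the next dimension.

\begin{theorem}\label{th:dim}
Let $B$ be a block of a finite group with non-cyclic defect group $D$ and basic algebra $A$. If $\dim A=17$, then $B$ is Morita equivalent to one of the following:
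\begin{enumerate}[\rm (1)]
\item the principal $2$-block of $\mathrm{PGL}(2,47)$, and $D\cong D_{32}$;
\item the faithful $3$-block of $2.S_6$, and $D\cong C_3^2$.
\end{enumerate}
If $\dim A=18$, then $B$ is Morita equivalent to one of the following:
\begin{enumerate}[\rm (1)]\setcounter{enumi}{2}
\item the principal $2$-block of $A_5$, and $D\cong C_2^2$;
\item the group algebra of $C_3\times S_3$, and $D\cong C_3^2$;
\item the group algebra of the Frobenius group $C_3^2\rtimes C_2$, and $D\cong C_3^2$;
\item the non-principal $3$-block of $C_3^2\rtimes D_{16}$, where $D_{16}$ acts through its quotient $D_8$, and $D\cong C_3^2$.
\end{enumerate}
These six blocks are pairwise Morita inequivalent.
\end{theorem}

For cyclic defect groups there are nine candidate Brauer trees, listed in Remark~\ref{rk:cyclic}. For four of them we do not decide whether they occur.

\section{Preliminaries}

Let $k$ be an algebraically closed field of characteristic $p$, and let $B$ be a block of $kG$ with defect group $D$, Cartan matrix $C$ and basic algebra $A$. Modules are right modules, and maps between projective modules are matrices acting on columns. Symmetrising forms are denoted by $\lambda$, and $\perp$ refers to the pairing $\lambda(xy)$. We use the following known facts.

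\begin{enumerate}[(F1)]
\item For $X\in D^b(B)$, the algebra $\Ext^*(X,X)$ is a finite module over the central image of $H^{\mathrm{ev}}(G,k)$, by the Evens--Venkov theorem~\cite{Ev}. So it is Noetherian and has polynomial growth.
\item The Cartan matrices of the non-nilpotent tame blocks are listed in \cite[Theorem~2.2]{BS}, following Macgregor~\cite{Ma}. A wild block with $l(B)\ge2$ and $|D|\le8$ has $D\cong C_2^3$ and $\dim A\ge24$, by Eaton~\cite{Ea}.
\item A character with row $q$ in the decomposition matrix has height zero if and only if its \emph{contribution} $|D|qC^{-1}q^{\mathrm t}$ is prime to $p$. All characters have height zero if and only if $D$ is abelian \cite[Theorem~5.3]{BS}.
\item A wild $2$-block with $|D|\ge8$ has $k_0(B)>4$. Otherwise the Alperin--McKay conjecture for $p=2$, proved in \cite{Ru}, gives $|D:D'|=4$ as in \cite[Section~7]{BS}, and $D$ has maximal class.
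\item If $p=3$ and $D$ is abelian, then $3\nmid l(B)$ \cite[Proposition~4]{S21}.
\item Symmetric local algebras of dimension at most seven are commutative \cite[Proposition~4.1]{BS}.
\end{enumerate}

Now let $A$ be any indecomposable basic symmetric algebra, and let $S$ be a simple module with projective cover $P_S=eA$. Put $f=1-e$, $E=eAe$ and $J=\Rad(E)$, and let $\omega$ span $\Soc(E)$, with $\lambda(\omega)=1$. We call $S$ \emph{detached} if
\[ f\ne0,\qquad \dim E\ge3,\qquad J\cdot eAf=0. \]
The module $S$ in Theorem~\ref{th:row} is detached, because $eAf$ is a direct sum of one-dimensional left $E$-modules.

If $S$ is detached, duality gives $fAe\cdot J=0$. Moreover $eAfAe$ is a non-zero ideal of $E$ killed by $J$, so it is $k\omega$. Hence $R:=E/k\omega$ equals $A/AfA$. As in the proof of \cite[Theorem~1.1]{BS}, the heart of $P_S$ decomposes:
\begin{equation}\label{eq:heart}
\Rad(P_S)/\Soc(P_S)=J/k\omega\ \oplus\ eAfA/k\omega .
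\end{equation}

\section{Auslander--Reiten theory}

By Erdmann~\cite{Er}, the stable Auslander--Reiten components of a wild block have tree class $A_\infty$. The heart of $P_S$ is the non-projective part of the middle term of the almost split sequence starting at $\Omega S$, and $\Omega$ preserves quasi-length. If $S$ has quasi-length $q$, the summands of the heart therefore have quasi-lengths $q+1$ and $q-1$. This gives part (1) of the next lemma. Part (2) is contained in Kawata's theorem \cite[Theorem~1.5]{Ka}; see also \cite[Theorem~2.3]{KL}.

\begin{lemma}\label{le:AR}
Let $B$ be wild.
\begin{enumerate}[\rm (1)]
\item The heart of $P_S$ has at most two indecomposable summands, and $S$ is not one of them.
\item If some heart is decomposable, then some row of $C$ has diagonal entry $2$ and all other entries at most $1$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{pr:uni}
If $B$ is wild and $S$ is detached, then $\dim J/J^2\ge2$.
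\end{proposition}
\begin{proof}
Suppose that $J=xE$. Multiplication by $x$ gives $R\cong J$ as $A$-modules. By \eqref{eq:heart}, $S$ has quasi-length $q\ge2$. Number the quasi-simple modules $Y_i$ in the component of $\Omega S$ so that $\Omega^2Y_{i+1}=Y_i$ and $\Omega S$ has quasi-composition factors $Y_1,\dots,Y_q$. The two irreducible maps starting at $\Omega S$ have fibres $Y_1$ and $\Omega Y_{q+1}$ in the stable category. By \eqref{eq:heart} these fibres are $J$ and $eAfA=\Omega R$, in some order. It follows that $Y_1\cong Y_{q+1}$ or $Y_1\cong Y_q$. So $S$ lies in a tube $\cT$ of rank at most $q$.

Let $T$ be a simple module outside $\cT\cup\Omega\cT$. The functions $\dim\sHom(T,-)$ and $\dim\sHom(-,T)$ are additive on the almost split sequences of $\cT$, and they vanish on $S$. Every quasi-simple module of $\cT$ is a quasi-composition factor of $S$, so they vanish on $\cT$. By Tate duality, $T$ has no extensions with the modules in $\cT\cup\Omega\cT$, in either direction.

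As $B$ is indecomposable, there is no such $T$. So all simple $B$-modules are periodic. Then $D$ is cyclic or generalised quaternion, and $B$ is not wild.
\end{proof}

\section{Symmetric local algebras}

In this section $E$ is a symmetric local algebra, with $J$, $\omega$ and $R$ as before. We put $V=J/J^2$ and assume that $n:=\dim V\ge2$. Write $\Sigma^i=(J^i)^\perp$ for the socle series. For $\phi\in V^*$ there is $y\in\Sigma^2$ with $jy=yj=\phi(j)\omega$ for all $j\in J$, and $y\in J$.

A \emph{chain} is a sequence
\[ F_0\xleftarrow{d_1}F_1\xleftarrow{d_2}F_2\leftarrow\cdots \]
of free $E$-modules of finite rank, where the $d_i$ have entries in $J$ and $d_{i-1}d_i=\omega\theta_i$ for matrices $\theta_i$ over $k$. We regard $\theta$ as a linear endomorphism of degree $-2$ of $F/FJ$. It is the analogue of an Eisenbud operator~\cite{Ei}.

Now $\bar F=F\otimes_ER$ is a minimal complex of free $R$-modules. So the morphisms $\pi\colon\bar F\to k[i]$ in the derived category are the row vectors in $(F_i/F_iJ)^*$, and $\Ext^*_R(k,k)$ acts on them by composition. We have $\Ext^1_R(k,k)=V^*$. Let $\zeta\in\Ext^2_R(k,k)$ be the class of $0\to k\omega\to J\to R\to k\to0$. Lifting $\pi$ along the defining extensions gives, for $\xi\in V^*$,
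\begin{equation}\label{eq:act}
\xi\cdot\pi=\pi\,\xi(d_{i+1}),\qquad \zeta\cdot\pi=\pi\,\theta_{i+2},
\end{equation}
up to signs that depend only on $i$ and will be ignored.

Choose $x\in J\setminus J^2$ whose right annihilator $U$ has maximal dimension. Extend it to generators $x=x_1,\dots,x_n$ of $J$, and let $X$ be the column with these entries.

\begin{lemma}\label{le:ext}
For every row $\rho\in k^n$ there are matrices $u$ and $v$ over $J$, of sizes $1\times t$ and $t\times n$ for some $t$, such that
\[ xu=0,\qquad uv=\omega\rho,\qquad vX=0. \]
\end{lemma}
\begin{proof}
Let $L=(XE)^\perp$ be the space of rows $v$ with $vX=0$. Both $U$ and $L$ have entries in $J$, and we must show that $\omega\rho\in UL$. If not, there is a column $c\in E^n$ with $\lambda(ULc)=0$ and $\lambda(\omega\rho c)\ne0$. So $c$ has a unit entry, and $cU\subseteq L^\perp=XE$.

The map $X\colon E\to E^n$ has kernel $k\omega$. Hence $U'=\{w\in E: Xw\in cU\}$ has dimension $\dim U+1$. Since $n\ge2$, there is a row $r$ with a unit entry such that $rc=0$. Then $rX\in J\setminus J^2$ annihilates $U'$, contrary to the choice of $x$.
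\end{proof}

\begin{proposition}\label{pr:exp}
For every $N$ there are a chain with $\theta^3=0$ and a morphism $\pi\colon\bar F\to k[3]$ such that $\dim\bigl(\Ext^{5N}_R(k,k)\cdot\pi\bigr)\ge2^N$.
\end{proposition}
\begin{proof}
Choose rows $\rho_1,\rho_2,\dots$ with $\rho_iX\in\{x_2,\,x_1+x_2\}$. Take $u_i,v_i$ as in Lemma~\ref{le:ext}, and take $y_i\in\Sigma^2$ with $xy_i=\omega$ and $\rho_iXy_i=0$. Let the maps $d_1,d_2,\dots$ be
\[ x,\ u_1,\ v_1,\ X,\ y_1,\quad x,\ u_2,\ v_2,\ X,\ y_2,\quad\dots \]
This is a chain. The only non-zero $\theta_j$ are
\[ \theta_{5i-2}=\rho_i,\qquad \theta_{5i}=\lambda(Xy_i),\qquad \theta_{5i+1}=1. \]
Every product $\theta_j\theta_{j+2}\theta_{j+4}$ has a zero factor or contains $\theta_{5i-2}\theta_{5i}=0$. So $\theta^3=0$.

Regard $\rho_i$ as a morphism of degree $5i-2$. By \eqref{eq:act} we have $\zeta^2\xi\cdot\rho_i=\xi(\rho_iX)\rho_{i+1}$, and therefore
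\[ (\zeta^2\xi_N)\cdots(\zeta^2\xi_1)\cdot\rho_1=\xi_1(\rho_1X)\cdots\xi_N(\rho_NX)\,\rho_{N+1}. \]
Take the direct sum of these chains over the $2^N$ choices of $\rho_1,\dots,\rho_N$, and let $\pi$ be $\rho_1$ on each summand. The result follows because $x_2$ and $x_1+x_2$ are independent in $V$.
\end{proof}

For the matrices $\sm a112$ we shall need chains with $\theta^2=0$. Say that $E$ \emph{branches} if there are a chain $F$ with $\theta^2=0$ and a morphism $\pi\colon\bar F\to k[i]$ with the following property. For arbitrarily large $N$, there is a chain $F'$ with $\theta^2=0$ that agrees with $F$ up to degree $N$, and there is a homogeneous element of $\Ext_R^*(k,k)$ that kills $\pi$ on $F$ but not on $F'$.

A \emph{quadratic relation} is a non-zero element of the kernel of $V\otimes V\to J^2/J^3$.

\begin{proposition}\label{pr:quad}
If $E$ has a quadratic relation $q$ that is not of the form $w\otimes w$, then $E$ branches. In particular, this holds if $E$ is commutative.
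\end{proposition}
\begin{proof}
View $q$ as a bilinear form on $V^*$. There is $\phi$ with $q(\phi,\phi)=0$ and $q(-,\phi)\ne0$. For otherwise the right kernel of $q$ contains the quadric $q(\phi,\phi)=0$. This forces $q$ to have rank one, and then to be a square. Choose $\xi$ with $q(\xi,\phi)=1$, and let $y\in\Sigma^2$ correspond to $\phi$.

Let $Z=(x_1,\dots,x_n)$. There is a column $r$ over $J$ with $Zr=0$ and $\sum x_i\otimes r_i=q$ in $V\otimes V$. Let $F$ be the chain with maps $Z,r,y,Z,r,y,\dots$, and let $\pi$ be the augmentation of $F_0=E$. The only product that could be non-zero in $\theta^2$ is $\phi(Z)\phi(r)=q(\phi,\phi)$, so $\theta^2=0$. By \eqref{eq:act}, $(\zeta\xi)^N\cdot\pi$ is the augmentation of $F_{3N}=E$.

The second syzygy of $k$ over $R$ is $\{c\in E^n: Zc\in k\omega\}/\omega E^n$. It is the direct sum of $K=\{c: Zc=0\}/\omega E^n$ and a simple module spanned by a column over $\Sigma^2$. Now $\dim K=(n-1)\dim R$, and $K$ is not free since it lies in the radical of $R^n$. So $K$ is not cyclic.

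Form $F'$ by replacing $d_{3N+2}=r$ with a matrix of minimal generators of $K$, and stopping there. Then $\Ext^2_R(k,k)(\zeta\xi)^N\cdot\pi$ has dimension at least two on $F'$. On $F$ it has dimension at most one, because $F_{3N+2}=E$.
\end{proof}

\begin{proposition}\label{pr:14}
If $\dim E\le14$, then $E$ branches.
\end{proposition}
\begin{proof}
By Proposition~\ref{pr:quad} we may assume that all quadratic relations are squares, so that they span a space of dimension at most one. Put $h_i=\dim J^i/J^{i+1}$, $H=J^2/J^3$ and $h=h_2\ge n^2-1$.

\smallskip
\textbf{Step 1:} $n=2$, $h_3\le h$ and $h_4\le2$.

First, if $h_i>n$, then $\delta:=\dim(\Sigma^2\cap J^{i+1})\ge3$. Indeed, $\delta$ is the codimension of $J^2+\Sigma^{i+1}$ in $E$. Suppose that $\delta\in\{1,2\}$. Then $J$ is generated by elements of $\Sigma^{i+1}$ and $\delta-1$ further elements. A product of $i$ generators with a factor in $\Sigma^{i+1}$ lies in $\Sigma^2$. So $h_i\le(\delta-1)+(n+1-\delta)=n$. If $\delta=0$, then $J^{i+1}=0$ and $h_i\le1$.

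For $n\ge3$ this gives $\dim E\ge1+3+8+3=15$. So $n=2$, and $h_i\ge3$ implies $\Sigma^2\subseteq J^{i+1}$.

The associated graded algebra has a basis of words in two letters that is closed under taking subwords. Two words of length three allow at most two of length four. So $h_4\ge3$ implies $h_3\ge3$, and then $\dim E\ge1+2+3+3+3+3=15$. Hence $h_4\le2$.

If $h=4$ and $h_3\ge5$, then $\dim E\ge15$ again. Suppose that $h=3$ and $h_3\ge4$. Then $\dim J^3\ge7>\dim\Sigma^3$, so $J^6\ne0$ and $J^4$ properly contains $\Sigma^2$. This forces $\dim J^4=4$, $\dim J^3=8$ and $J^7=0$. Now $\lambda$ defines a cyclically invariant form on $V^{\otimes6}$. It has rank one as a pairing of $V^{\otimes4}$ with $V^{\otimes2}$, so by cyclic invariance it is a product of linear forms. But as a pairing of $V^{\otimes3}$ with itself it has rank at least $\dim J^3-\dim\Sigma^3=2$. This is a contradiction.

\smallskip
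\textbf{Step 2:} constructing chains.

Let $v$ be a column of elements $v_1,\dots,v_h\in J^2$ forming a basis of $H$. Let $u$ be a row over $\Sigma^3$ with $v_iu_j=\delta_{ij}\omega$. Let $K$ be the kernel of $V\otimes H\to J^3/J^4$, so that $\dim K\ge h$. Call a linear map $\partial=x_1\otimes\partial^1+x_2\otimes\partial^2\colon H\to K$ \emph{admissible} if
\[ \partial^1(x_1w)+\partial^2(x_2w)=0\qquad\text{for all }w\in V. \]
This does not depend on the basis $x_1,x_2$ of $V$. Write $\partial(v_i)=\sum_jL_{ij}\otimes v_j$ with $L_{ij}\in J$. The two conditions on $\partial$ say that $Lv$ has entries in $J^4$ and $uL$ has entries in $\Sigma^1$.

We claim that there is a matrix $X_\partial\equiv L$ modulo $J^2$ with $uX_\partial=0$ and $X_\partial v=0$. By linear duality, we must show the following: if a functional $Y\mapsto\lambda(uYc)+\lambda(c'Yv)$ vanishes on all matrices over $J^2$, then it vanishes on $L$. The hypothesis says that $c_ju_i+v_jc_i'\in\Sigma^2$ for all $i,j$. In particular $c'_i\in\Sigma^5$. If some $c_j$ is a unit, then the $c_i'$ are independent modulo $\Sigma^4$, because the $u_i$ are independent modulo $\Sigma^2$. This contradicts $h_4\le2$. So all $c_j$ lie in $J$, and then all $c'_i$ lie in $\Sigma^4$. Both terms therefore vanish on $L$.

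Given admissible maps $\partial_0,\partial_1,\dots$, let $F$ be the chain with maps $u,X_{\partial_0},v,u,X_{\partial_1},v,\dots$. Here $\theta_{3N+1}$ is the identity for $N\ge1$ and the other $\theta_j$ vanish, so $\theta^2=0$. Identify the row vectors on $F_{3N+1}=E^h$ with $H$ using the basis $v$. Then $\zeta\xi$ acts as $(\xi\otimes1)\partial_N$.

\smallskip
\textbf{Step 3:} choosing the $\partial_N$.

If $h=3$, choose a basis $s,t$ of $V$ such that $s\otimes s$ is the relation, and let $H_0=k\,ts$. If $h=4$, let $H_0=0$. We find $\partial_N$, $\xi_N$ and non-zero $\sigma_N\in H$ with $\sigma_{N+1}=(\xi_N\otimes1)\partial_N\sigma_N$, such that $\sigma_N\notin H_0$ infinitely often.

Suppose first that some non-zero $w\in V$ has $wJ^2\subseteq J^4$. Pick $\sigma\notin wV\cup H_0$, and an endomorphism $g$ of $H$ that kills $wV$ and fixes $\sigma$. Then $w\otimes g$ is admissible, and we can take all $\sigma_N=\sigma$.

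Now suppose that there is no such $w$. Let $\sigma\notin H_0$. There is $\psi\in V^*$, with $\psi(s)=0$ if $h=3$, such that $(1\otimes\psi)\sigma\in V$ is non-zero. For this paragraph, take this vector as $x_1$. Write elements of $K$ as $\kappa=x_1\otimes\kappa^1+x_2\otimes\kappa^2$. The pairs $(\kappa_1,\kappa_2)\in K^2$ with $\kappa_1^1+\kappa_2^2=0$ form a space of dimension at least $h$. Each gives an admissible map $\partial(x_iw)=\psi(w)\kappa_i$, and $\partial\sigma=\kappa_1$. If $\kappa_1$ were always zero, the $\kappa_2$ would fill $x_1\otimes H$, so that $x_1J^2\subseteq J^4$. Hence $\partial\sigma\ne0$ for some admissible $\partial$.

Finally, if $h=3$, the map with $\partial(Vt)=0$ and $\partial(ts)=s\otimes st$ is admissible. It leads from $H_0$ to $st\notin H_0$. So the required sequence exists.

\smallskip
\textbf{Step 4:} branching.

Let $\pi=\sigma_0$, and let $\cW_N\subseteq H$ be spanned by the images of $\pi$ under all products of $N$ factors $\zeta\xi$. Then $\sigma_N\in\cW_N$. Form $F'$ by replacing $X_{\partial_N}$ with a matrix $X'$ over $J$ such that $uX'=0$, and stopping there. We choose $X'$ so that its columns realise all possible linear parts. These are the columns $c$ over $V$ with $uc\in\Sigma^1$, since $u_1v_1=\omega$. Their annihilator in $H\otimes V^*$ consists of the elements $\sum_ix_iw\otimes x_i^*$ with $w\in V$. So on $F'$ the space $V^*\cdot\cW_N$ has dimension
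\[ 2\dim\cW_N-\dim\{w\in V: Vw\subseteq\cW_N\}. \]
This is at least $\dim\cW_N$, and it is larger unless $\cW_N=H_0$. On $F$, the space $V^*\cdot\cW_N$ has dimension $\dim\cW_{N+1}$. If $E$ did not branch, then $\dim\cW_N$ would eventually be non-decreasing, and would increase infinitely often. But it is bounded by $h$.
\end{proof}

\section{Cartan invariants}\label{se:Cartan}

\begin{proposition}\label{pr:big}
Let $S$ be a detached simple module for an indecomposable basic symmetric algebra $A$, and suppose that $\dim J/J^2\ge2$.
\begin{enumerate}[\rm (1)]
\item If the Cartan matrix of $A$ is not $\sm{c_{S,S}}112$, then $\dim\Ext^{5N}_A(S,S)\ge2^N$ for all $N$.
\item If $E$ branches, then $\Ext^*_A(S,S)$ is not left Noetherian.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that a chain $F$ \emph{lifts}, meaning that $\bar F\cong Y\otimes_AR$ for a complex $Y$ of projective $A$-modules. By adjunction, the action of $\Ext^*_R(k,k)$ on morphisms $\bar F\to k[i]$ then factors through the inflation map to $\Ext^*_A(S,S)$.

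To lift $F$, choose a homogeneous Jordan basis for $\theta$. Suppose that for each Jordan block of length $j$ we have a sequence of projective $A$-modules with the following properties. It has one copy of $eA$ in each of $j$ consecutive degrees of the same parity, and its other summands are copies of $fA$. Its maps $d_0$ have entries in $eAf+fAe+fAf$, and $d_0^2=-\omega\theta$. Identify the copies of $eA$ with the corresponding summands of $F\otimes_EeA$. Since $J$ kills $eAf$ and $fAe$, we have $dd_0=d_0d=0$. So $d+d_0$ is a differential, and it lifts $F$.

For $j=1$ there is nothing to do. For $j=2$, choose $\alpha\in eAf$ and $\beta\in fAe$ with $\alpha\beta=\omega$, and use
\[ eA\xleftarrow{\alpha}fA\xleftarrow{-\beta}eA. \]
So chains with $\theta^2=0$ always lift. The term $Y_i$ of the lift is the sum of $F_i\otimes_EeA$ and $\mathrm{im}(\theta_{i+1})\otimes_kfA$, so it depends only on $F$ up to degree $i+1$.

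Part (2) follows. If the annihilator of $\pi$ on $Y$ is a finitely generated left ideal, then its generators also kill $\pi$ on the lift of any $F'$ that agrees with $F$ for long enough.

For (1), by Proposition~\ref{pr:exp} it suffices to treat $j=3$. Suppose first that $\dim eAf\ge2$. Let $\alpha_2$ span a simple right $fAf$-submodule of $eAf$, and choose $0\ne\beta_1\in fAe$ with $\lambda(\alpha_2\beta_1)=0$. Then $\lambda(\beta_1\alpha_2\,fAf)=0$, so $\beta_1\alpha_2=0$. Choose $\alpha_1,\beta_2$ with $\alpha_1\beta_1=\alpha_2\beta_2=\omega$, and use
\[ eA\xleftarrow{\alpha_1}fA\xleftarrow{-\beta_1}eA\xleftarrow{\alpha_2}fA\xleftarrow{-\beta_2}eA. \]

Now suppose that $eAf=k\alpha$. Let $T$ be the simple module with $c_{S,T}=1$, and $e_T$ its idempotent. Then $\beta\alpha$ spans the socle of the $fAf$-module $e_TAf$. By the assumption on the Cartan matrix, this module has length at least three. So $\beta\alpha=\gamma\delta$ with $\gamma,\delta\in\Rad(fAf)$. We have $\alpha\gamma=0$ and $\delta\beta=0$, and we use
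\[ eA\xleftarrow{\alpha}fA\xleftarrow{(-\beta\ \ \gamma)}eA\oplus fA\xleftarrow{\binom\alpha\delta}fA\xleftarrow{-\beta}eA.\qedhere \]
\end{proof}

\begin{theorem}\label{th:det}
If a wild block $B$ has a detached simple module $S$, then conditions {\rm(1)--(3)} of Theorem~\ref{th:row} hold.
\end{theorem}
\begin{proof}
By Proposition~\ref{pr:uni} we have $n\ge2$. By (F1) and Proposition~\ref{pr:big}, $C=\sm a112$ with $a=\dim E$, and $E$ does not branch. So $a\ge15$ by Proposition~\ref{pr:14}. Now $|D|=2a-1$ is a prime power but not a prime, which gives $a\ge25$.

If all $d_{\chi,S}\le1$, then $E$ is the reduction of a commutative order. This contradicts Proposition~\ref{pr:quad}.

Finally, suppose that $B$ is principal, and let $T$ be the other simple module. Then $\Ext^*(S,S)$ or $\Ext^*(T,T)$ is $H^*(G,k)$, which is graded commutative. Consider the chain with maps $x,u,v,X$ from Lemma~\ref{le:ext}, where $\rho X=x_2$. It has $\theta^2=0$; let $Y$ be its lift. Let $\xi_1,\dots,\xi_n$ be the basis of $V^*$ dual to $x_1,\dots,x_n$. On the augmentation of $Y_0=P_S$, the class $\xi_2\zeta\xi_1$ is non-zero and $\xi_1\zeta\xi_2$ is zero. So $\Ext^*(S,S)$ is not graded commutative.

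Now extend $Y$ by $\beta\colon Y_0\to P_T$ at one end and $\alpha\colon P_T\to Y_4$ at the other. The result is still a complex. Let $\alpha^*$ and $\beta^*$ be the classes of degree one dual to the arrows $\alpha$ and $\beta$, and put $\tilde\xi_i=\alpha^*\xi_i\beta^*\in\Ext^3(T,T)$. A class of degree one acts by reading off the coefficient of its arrow in the differential. So on the augmentation of the lowest term $P_T$, the class $\tilde\xi_2\tilde\xi_1$ is non-zero and $\tilde\xi_1\tilde\xi_2$ is zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:row}]
The module $S$ is detached, so Theorem~\ref{th:det} deals with wild blocks. None of the tame Cartan matrices in (F2) has a row of the given kind. The remaining blocks have cyclic defect groups.
\end{proof}

\section{Blocks with defect group $C_3\times C_3$}

Let $b_1$, $b_2$, $b_3$ be the blocks in parts (4), (5), (6) of Theorem~\ref{th:dim}. The first has Cartan matrix $\sm6336$, and the other two have Cartan matrix $\sm5445$.

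\begin{theorem}\label{th:33}
Let $B$ be a block with $D\cong C_3^2$.
\begin{enumerate}[\rm (1)]
\item If $C=\sm6336$, then $B$ is Morita equivalent to $b_1$.
\item If $C=\sm5445$, then $B$ is Morita equivalent to $b_2$ or $b_3$.
\item If $C=\sm9332$, then $B$ is Morita equivalent to the faithful $3$-block of $2.S_6$, and derived equivalent to $b_3$.
\end{enumerate}
\end{theorem}

Our approach is to recover an order from its centre, in the spirit of Plesken~\cite{Pl} and Eisele~\cite{Eis}. Kessar~\cite{Ke} treated the non-nilpotent blocks with this defect group and one simple module.

Throughout the section, $B$ is as in Theorem~\ref{th:33}, with inertial quotient $\cI$. Write $A=\sm EMNF$, where $E$ belongs to the first row of $C$ and $N=M^*$. By duality, an element of $Z(E)\times Z(F)$ is central in $A$ as soon as its two components act in the same way on $M$.

\begin{lemma}\label{le:iso}
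In case {\rm(1)}, $\cI$ is generated by a reflection and $B$ is perfectly isometric to $b_1$. In cases {\rm(2)} and {\rm(3)}, either $\cI=\langle-1\rangle$ and $B$ is perfectly isometric to $b_2$, or $\cI\cong D_8$ and $B$ is perfectly isometric to $b_3$.
\end{lemma}
\begin{proof}
In cases (1) and (2), $E$ and $F$ are commutative by (F6). By Schur's bound, a commutative subalgebra of $\End_k(M)$ has dimension at most $3$ in case (1) and at most $5$ in case (2). So $k(B)\ge9$ and $k(B)\ge5$, respectively. This forces the decomposition matrices to be those of $b_1$ and $b_2$.

In case (3), let $\bar E$ be the image of $E$ in $\End_k(M)$. By Theorem~\ref{th:det}, $\bar E\ne k$. The ideal $MN$ of $E$ is the orthogonal space of the annihilator of $M$. It kills $M$ and $N$, because $NM\subseteq\Soc(F)$. So
\begin{equation}\label{eq:cent}
Z(E)\cap MN\cong(\bar E/[\bar E,\bar E])^*
\end{equation}
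is central in $A$. Together with $1$ and $\Soc(F)$ this gives $k(B)\ge4$. Hence the decomposition matrix has rows $(2,1)$, $(1,1)$ and four times $(1,0)$.

Thus $k(B)-l(B)$ is $7$ in case (1) and $4$ otherwise. This number is the sum of $|C_\cI(u)|$ over the $\cI$-orbits on $D\setminus\{1\}$. Running through the subgroups of $SD_{16}$ gives the stated groups $\cI$ (compare Kiyota~\cite{Ki}). For $|\cI|=2$, the perfect isometry is due to Usami~\cite{Us}.

Let $\cI\cong D_8$. Up to signs and basic sets, the columns of the decomposition matrix are $(1,0,1,1,1,1)$ and $(0,1,1,1,1,1)$. There are two non-trivial subsections. Each has Cartan matrix $\sm6336$ and is conjugate to its inverse. So its two columns of generalised decomposition numbers are integral or complex conjugate.

An integral vector of norm $6$ orthogonal to the ordinary columns has first entry zero. Since all characters have height zero, the columns cannot be integral. So they are $(r\pm m\sqrt{-3})/2$, where $r\equiv m\pmod2$ are orthogonal integral vectors of norms $18$ and $2$. Up to signs and ordering, the orthogonality relations now give
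\begin{align*}
m&=(0,0,1,-1,0,0),& r&=(2,2,1,1,-2,-2),\\
m'&=(0,0,0,0,1,-1),& r'&=(2,2,-2,-2,1,1)
\end{align*}
for the two subsections. The same argument applies to $b_3$. Blocks with the same generalised decomposition matrices, up to signs and basic sets, are perfectly isometric \cite[Theorem~6.1]{S20}.
\end{proof}

Let $\cO$ be a sufficiently large finite extension of the Witt ring $W=W(k)$, and put $\varpi=\sqrt{-3}$. Tilting complexes for $B$ lift to $W$, and their endomorphism rings lift to $W$-orders~\cite{Ri}.

Let $b$ be the block $b_i$ given by Lemma~\ref{le:iso}, and let $\Phi_1,\Phi_2$ be its projective indecomposable characters. By \cite[Th\'eor\`eme~1.5]{Br}, the perfect isometry identifies the centres of $B$ and $b$ over $\cO$; call this ring $Z$. It also preserves the virtual projective characters and, up to signs and a unit of $Z$, the symmetrising form.

Let $P$ be an indecomposable summand of a tilting complex over $\cO$, whose class corresponds to $\pm\Phi_1$ or $\pm\Phi_2$. Then $\End(P)$ is a commutative order. It contains the image $Z_P$ of $Z$, and it is self-dual for the symmetrising form of $b$. For $b_2$ and $b_3$, every class of norm $5$ is of this kind. For $b_1$ we may assume that the two projective modules of $B$ are of this kind, because perfect self-isometries of $S_3$ permute its three characters arbitrarily, up to signs.

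For $b_1$ and $b_2$, the centre maps onto the endomorphism rings of the indecomposable projective modules. So $Z_P$ is already self-dual, and $\End(P)=Z_P$.

The block $b_3$ has two characters of degree two, with idempotents $\ep_0,\ep_0'$. It has four characters of degree four, with idempotents $\ep_1^\pm,\ep_2^\pm$; the index records the orbit of characters of $D$ below them. Put $\delta_j=\ep_j^+-\ep_j^-$ and $z=3(\delta_1^2-\delta_2^2)$. The non-zero class sums come from the identity, the two classes of $D\setminus\{1\}$, an element of order $8$, and two classes of elements of order $6$. Evaluating them shows that $Z$ has the basis
\begin{equation}\label{eq:Z}
1,\quad 9\ep_0,\quad 9\ep_0',\quad z,\quad 3\varpi\delta_1,\quad 3\varpi\delta_2.
\end{equation}

\begin{lemma}\label{le:corner}
If $b=b_3$, then $\End(P)=Z_P+\cO s^+$ or $\End(P)=Z_P+\cO s^-$, where $s^\pm=\varpi(\delta_1\pm\sqrt{-1}\,\delta_2)$.
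\end{lemma}
\begin{proof}
By symmetry we may assume that $P$ does not involve $\ep_0'$. Up to a unit, the form has coefficients $\frac19(1,2,2,2,2)$. The span of $1$, $9\ep_0$ and $z$ is unimodular and orthogonal to $\delta_1,\delta_2$. So the dual of $Z_P$, modulo $Z_P$, is free over $\cO/3$ with basis $\varpi\delta_1,\varpi\delta_2$. The induced form is a unit multiple of $\frac13(X^2+Y^2)$.

The submodule $\End(P)/Z_P$ is its own orthogonal complement. It is obtained by extending scalars from a $W$-module killed by $3$, so it is free over $\cO/3$. Hence it is one of the two isotropic lines.
\end{proof}

\begin{proposition}\label{pr:order}
Let $A'$ be $A$ in case {\rm(1)}. In the other cases, let $A'$ be the endomorphism algebra of a tilting complex for $B$, and suppose that it has Cartan matrix $\sm5445$. Then $A'$ is the basic algebra of $b$.
\end{proposition}
\begin{proof}
Write $A'=\sm EMNF$, and denote the lifts to $\cO$ by hats. The lattice $\hat M$ involves each character common to $\Phi_1$ and $\Phi_2$ once. Let $\Gamma$ be its ring of multipliers in the span of the corresponding idempotents.

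The map $\hat E\times\hat F\to\End_\cO(\hat M)$ given by the difference of the two actions has kernel $Z$. After reduction to $k$, its kernel is $Z(A')$, which has dimension $k(B)$. So its image is a pure sublattice. This image has finite index in $\Gamma$, and therefore $\Gamma$ is the sum of the images of $\hat E$ and $\hat F$.

The order is determined by $\hat E$, $\hat F$ and the $\Gamma$-module $\hat M$, since $\hat N$ is the dual of $\hat M$. Moreover $\hat M\hat N$ is the dual of $\Gamma$. If $\Gamma$ is Gorenstein, it follows that $\hat M$ is invertible, so $\hat M\cong\Gamma$. For $b=b_1$ we have $\Gamma\cong\cO C_3$, and we are done.

Let $b=b_3$. The signs given by Lemma~\ref{le:corner} for $\hat E$ and $\hat F$ are different, since otherwise $s^+$ or $s^-$ would be central, contrary to \eqref{eq:Z}. The two possibilities are interchanged by swapping $\ep_2^+$ and $\ep_2^-$. Now
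\[ \Gamma=\cO[\varpi\delta_1,\varpi\delta_2]\cong\cO[X,Y]/(XY,\,X^2+Y^2+3) \]
is Gorenstein. So there is only one possible order, and it is the basic order of $b_3$.

Finally let $b=b_2$. Then $E$ and $F$ are both identified with $(kD)^{\cI}$, whose radical layers have dimensions $1,3,1$. Let $V$ be the middle layer, with the non-degenerate quadratic form $Q$ given by multiplication. The algebra $\Gamma\otimes k=k\oplus V$ acts faithfully on $M$, and this module determines $A'$. As $V$ embeds in $\Hom_k(M/\Rad M,\Rad M)$, the layers of $M$ have dimensions $(1,3)$, $(3,1)$ or $(2,2)$.

In the first two cases $M$ or $N$ is cyclic. The cone of a generator, together with its target, is then a tilting complex. Its endomorphism algebra has Cartan matrix $\sm5112$ and commutative corner $(kD)^\cI$. This contradicts (F1), by Propositions~\ref{pr:quad} and~\ref{pr:big}.

In the third case, $V$ is a three-dimensional space of $2\times2$ matrices, and the determinant defines a conic on $V$. We show that this conic is $Q=0$. By a theorem of Puig \cite[Theorem~10.5.1]{Lbook}, there is a stable equivalence of Morita type between $A'$ and $b_2$. The group $\mathrm{SL}(2,k)$ acts on
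\[ b_2\cong k[X,Y]/(X^3,Y^3)\rtimes C_2. \]
On the middle layer $V$ of the stable centre $(kD)^\cI$ it induces $\mathrm{SO}(V,Q)$.

Since $M$ is faithful, $MN=\Rad(E)$ and $NM=\Rad(F)$. So the simple $A'$-modules have no self-extensions, and nor do their images in $b_2$. These images have open orbits in the module variety, so the connected group $\mathrm{SL}(2,k)$ fixes them up to isomorphism. By \cite[Theorem~2.1]{L96}, the corresponding stable self-equivalences of $A'$ come from automorphisms fixing both idempotents. These induce $\mathrm{SO}(V,Q)$ on $V$ and preserve the conic, which is therefore $Q=0$.

A smooth conic has only one $2\times2$ linear determinantal representation up to equivalence. So $M$ is unique, and $A'$ is the basic algebra of $b_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:33}]
Parts (1) and (2) follow from Proposition~\ref{pr:order}. In case (3), let $P_S$ and $P_T$ be the projective modules with endomorphism rings $E$ and $F$. The heart of $P_T$ is $N$, and it is indecomposable by Lemma~\ref{le:AR}(2). As it has dimension three, $M$ or $N$ is a cyclic $E$-module. Passing to the opposite block if necessary, we assume that $M=E\alpha$.

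Let $P'$ be the cone of $\alpha\colon P_T\to P_S$. Then $P'\oplus P_S$ is a mutation of $A$ in the sense of \cite{AI}, hence a tilting complex, and $\dim\End(P')=9-6+2=5$. By Lemma~\ref{le:corner} and the remarks before it, the image of $Z(A)$ in $\End(P')$ has dimension at least four. It is all of $\End(P')$ if $b=b_2$.

Suppose that $\bar E$ is commutative. Then $\dim\bar E=3$. So $MN$ has dimension three, equals $\alpha N$, and is central by \eqref{eq:cent}. On $P'$, the action of $\alpha\nu\in\alpha N$ is homotopic to that of $-\nu\alpha\in\Soc(F)$. So the four-dimensional subspace $MN+\Soc(F)$ of $Z(A)$ has image of dimension at most one in $\End(P')$. Since $\dim Z(A)=6$, this is a contradiction.

Therefore $\bar E$ is the four-dimensional algebra of triangular matrices with constant diagonal, and $M$ is uniserial. In particular, there was no need to pass to the opposite block. There is $s\in E$ with $s\alpha=0$ and $sM\ne0$. It defines an endomorphism of $P'$. This endomorphism does not come from $Z(A)$, because $Z(A)$ and $\alpha N$ act on $M$ by scalars. Hence $b=b_3$.

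The left $\End(P')$-module $\Hom(P_S,P')=E/\alpha N$ has top $E/\{c\in E: c\alpha=0\}E$. This is $\bar E/s\bar E$, of dimension two. So mutating $P'\oplus P_S$ at $P_S$ gives a tilting complex $P'\oplus P''$ with
\[ [P'']=2[P']-[P_S]=[P_S]-2[P_T]. \]
Its Cartan matrix is $\sm5445$. By Proposition~\ref{pr:order}, its endomorphism algebra is the basic algebra of $b_3$.

Mutations are invertible, so $A$ is obtained from $b_3$ by two inverse mutations, first at one vertex and then at the other. The vertices of $b_3$ are interchanged by an automorphism, given by a linear character of $D_8$. Hence $A$ is unique up to isomorphism. The faithful $3$-block of $2.S_6$ has this Cartan matrix and defect group \cite[Section~6]{BS}.
\end{proof}

\section{Basic algebras of dimension 17 and 18}

\begin{proof}[Proof of Theorem~\ref{th:dim}]
If $l(B)=1$, then $\dim A=|D|$, so $D$ would be cyclic. For tame blocks, (F2) leaves two cases: $D\cong D_{32}$ with $C=\sm9224$, and $D\cong C_2^2$ with the Cartan matrix of the principal block of $A_5$. Each is a single Morita equivalence class, by the classification of blocks with Klein four or dihedral defect groups; see \cite{Ma}.

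From now on $B$ is wild. By (F2), $\det C$ is at least $9$, and it is a prime power but not a prime. By Theorem~\ref{th:row}, a row of $C$ whose off-diagonal entries are at most one has diagonal entry two. If all rows are like this, $C$ is the Gram matrix of an irreducible root lattice, so $\det C\le l(B)+1$. Since $\dim A\ge4l(B)-2$, this is at most $6$. So we may assume that $c_{12}\ge2$. Then $\dim A\ge4l(B)+1$, and $l(B)\le4$. Put $a=c_{11}$ and $b=c_{22}$.

\smallskip
\textbf{Case 1:} $l(B)=2$.

The determinant leaves
\[ \sm9224,\qquad\sm9332,\qquad\sm6336,\qquad\sm5445,\qquad\sm6444. \]
The last has $|D|=4$. For the first, the contribution of a row $(i,j)$ is $4i^2-4ij+9j^2$. At most four rows have $j$ odd, contrary to (F4). The other three have $|D|=9$ and are covered by Theorem~\ref{th:33}.

\smallskip
\textbf{Case 2:} $l(B)=3$.

Suppose first that $c_{13}\ge2$ as well. If $c_{12}=c_{13}=2$ and $c_{23}=0$, then $\det C=abc_{33}-4(b+c_{33})$ with trace at most $10$. The only values above $8$ are $10$ and $12$. Otherwise the trace is at most $8$ and $\det C\le4$.

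So we may assume that $c_{13}=1$, $c_{23}\le1$ and $c_{33}=2$. Then
\[ \det C=\begin{cases}(2a-1)b-2c_{12}^2&\text{if }c_{23}=0,\\[2pt] \frac12\bigl((2a-1)(2b-1)-(2c_{12}-1)^2\bigr)&\text{if }c_{23}=1,\end{cases} \]
and the possibilities are as follows.
\[
\begin{array}{c|cccccc}
(a,b)&(5,3)&(5,2)&(2,8)&(6,3)&(3,7)&(4,5)\\
(c_{12},c_{23})&(3,0)&(2,1)&(2,0)&(2,0)&(2,0)&(2,0)\\\hline
|D|&9&9&16&25&27&27
\end{array}
\]
The first two contradict (F5). In the third, a character has height zero if and only if its second decomposition number is odd. One row of the decomposition matrix is $(1,2,0)$, so $k_0(B)\le4$, contrary to (F4).

The other three matrices, and those in Case~3, have the following features: $c_{12}=2$, the other off-diagonal entries are at most one, $a,b\ge3$, and no simple module is linked to both $S_1$ and $S_2$. Write $E_i=e_iAe_i$. These algebras are commutative by (F6). By Theorem~\ref{th:det}, the radicals of $E_1$ and $E_2$ both act non-trivially on the two-dimensional space $e_1Ae_2$, and so they have the same image in its endomorphism ring. For $l(B)=3$ it follows that $Z(A)$ maps onto $E_2$ and that $k(B)=a+b-1$.

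Suppose that $\{i,j\}=\{1,2\}$ and $c_{ii}=3$. Put $M=e_iAe_j$ and $N=e_jAe_i$. Then $MN$ has dimension two, so it is $\Rad(E_i)$. If $\mu$ and $\nu$ generate $M$ and $N$, then $\mu\nu$ generates $E_i$. Hence $\nu A$ is uniserial, with basis $\nu,\nu\mu,\nu\mu\nu,(\nu\mu)^2$. The annihilator $J'$ of $M$ in $\Rad(E_j)$ is a submodule of $e_jA$. So we obtain
\begin{equation}\label{eq:three}
\Rad(e_jA)/\Soc(e_jA)\cong\nu A/\Soc(e_jA)\ \oplus\ J'/\Soc(e_jA)\ \oplus\bigoplus_{r>2,\ c_{jr}=1}S_r,
\end{equation}
where the middle summand has dimension $c_{jj}-3$. For $(a,b)=(6,3)$ and $j=1$ there are three non-zero summands, contradicting Lemma~\ref{le:AR}(1).

For $(a,b)=(3,7)$ we have $k(B)=9$. The rows of the decomposition matrix must be $(1,0,1)$, $(0,0,1)$, twice $(1,1,0)$ and five times $(0,1,0)$. Their contributions are $17$, $17$, $11$ and $5$. So $D$ is abelian, contrary to (F5).

Let $(a,b)=(4,5)$. By (F5), $D$ is non-abelian. It has exponent three, since otherwise $l(B)\le2$ by \cite[Theorem~8.15]{S14}. By K\"ulshammer~\cite{Ku}, the cube of every element of $\Rad(A)$ then lies in $[A,A]=Z(A)^\perp$. As $Z(A)$ maps onto $E_2$, all cubes in $\Rad(E_2)$ vanish. This excludes the radical layers $1,1,1,1,1$ and $1,2,1,1$, so $E_2$ has layers $1,3,1$.

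The annihilator of $e_1Ae_2$ gives a plane in the middle layer, and a plane is not totally isotropic. So this annihilator contains an element $w$ with $\lambda(w^2)\ne0$. Then $w\Rad(A)=\Soc(e_2A)$, and $w$ spans a direct summand $S_2$ of the heart of $e_2A$. This contradicts Lemma~\ref{le:AR}(1).

\smallskip
\textbf{Case 3:} $l(B)=4$.

Here $c_{12}=2$, $c_{33}=c_{44}=2$ and $a+b\le6$. There are exactly two more non-zero entries above the diagonal, and both equal one. Up to relabelling, they are $c_{13},c_{14}$, or $c_{13},c_{34}$, or $c_{13},c_{24}$. The determinants are
\[ 4\bigl((a-1)b-4\bigr),\qquad(3a-2)b-12,\qquad(2a-1)(2b-1)-16. \]
So we are in the second or third case, with $a=b=3$. By \eqref{eq:three}, the hearts of $e_1A$ and $e_2A$ are sums of at most two uniserial modules. The other hearts have length at most two. Thus $A$ is biserial, and by Crawley-Boevey~\cite{CB} it is not wild.

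\smallskip
Finally, the six blocks in the theorem have different Cartan matrices, apart from $b_2$ and $b_3$. The quiver of $b_3$ has loops, while that of $b_2$ has none.
\end{proof}

\begin{remark}\label{rk:cyclic}
A Brauer tree algebra has dimension $\sum_vm_v\,\mathrm{val}(v)^2$, where $m_v$ is the multiplicity of the vertex $v$. For a block with $e$ edges and exceptional multiplicity $m$ we need $em+1=|D|$ and $e\mid p-1$. This leaves nine algebras of dimension $17$ or $18$.

Five of them occur. In dimension $17$ these are $kC_{17}$, the principal $5$-block of $\mathrm{PSL}(2,49)$ and the principal $17$-block of $\mathrm{GL}(4,4)$. In dimension $18$ they are $kD_{18}$ with $p=3$ and the principal $3$-block of $\mathrm{PSL}(2,53)$.

In the other four, the tree has a vertex of valency three and the exceptional vertex is a leaf. One has $p=19$, $e=3$ and dimension $17$. Three have $p=13$, $e=4$ and dimension $18$. As with the $13$-block of dimension $15$ in \cite{S21,BS}, we leave open whether they are realised by finite groups.
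\end{remark}

\begin{thebibliography}{99}
\bibitem{AI} T. Aihara and O. Iyama, \emph{Silting mutation in triangulated categories}, J. London Math. Soc. 85 (2012).
\bibitem{AAM} H. Ananthnarayan, L. L. Avramov and W. F. Moore, \emph{Connected sums of Gorenstein local rings}, J. Reine Angew. Math. 667 (2012).
\bibitem{BS} D. Benson and B. Sambale, \emph{Finite dimensional algebras not arising as blocks of group algebras}, arXiv:2301.10537.
\bibitem{Br} M. Brou\'e, \emph{Isom\'etries parfaites, types de blocs, cat\'egories d\'eriv\'ees}, Ast\'erisque 181--182 (1990).
\bibitem{CB} W. Crawley-Boevey, \emph{Tameness of biserial algebras}, Arch. Math. 65 (1995).
\bibitem{Ea} C. W. Eaton, \emph{Morita equivalence classes of $2$-blocks of defect three}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{Eis} F. Eisele, \emph{$p$-adic lifting problems and derived equivalences}, J. Algebra 356 (2012).
\bibitem{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).
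\bibitem{Er} K. Erdmann, \emph{On Auslander--Reiten components for group algebras}, J. Pure Appl. Algebra 104 (1995).
\bibitem{Ev} L. Evens, \emph{The cohomology of groups}, Oxford University Press, 1991.
\bibitem{Ka} S. Kawata, \emph{On Auslander--Reiten components and simple modules for finite group algebras}, Osaka J. Math. 34 (1997).
\bibitem{Ke} R. Kessar, \emph{On blocks stably equivalent to a quantum complete intersection of dimension $9$ in characteristic $3$ and a case of the abelian defect group conjecture}, J. London Math. Soc. 85 (2012).
\bibitem{Ki} M. Kiyota, \emph{On $3$-blocks with an elementary abelian defect group of order $9$}, J. Fac. Sci. Univ. Tokyo 31 (1984).
\bibitem{KL} S. Koshitani and C. Lassueur, \emph{Simple modules in the Auslander--Reiten quiver of principal blocks with abelian defect groups}, arXiv:1702.05440.
\bibitem{Ku} B. K\"ulshammer, \emph{Bemerkungen \"uber die Gruppenalgebra als symmetrische Algebra II}, J. Algebra 75 (1982).
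\bibitem{LA} G. Levin and L. L. Avramov, \emph{Factoring out the socle of a Gorenstein ring}, J. Algebra 55 (1978).
\bibitem{L96} M. Linckelmann, \emph{Stable equivalences of Morita type for self-injective algebras and $p$-groups}, Math. Z. 223 (1996).
\bibitem{L18} M. Linckelmann, \emph{Finite-dimensional algebras arising as blocks of finite group algebras}, Contemp. Math. 705 (2018).
\bibitem{Lbook} M. Linckelmann, \emph{The block theory of finite group algebras, Vol. II}, Cambridge University Press, 2018.
\bibitem{LM} M. Linckelmann and W. Murphy, \emph{A $9$-dimensional algebra which is not a block of a finite group}, arXiv:2005.02223.
\bibitem{Ma} N. Macgregor, \emph{Morita equivalence classes of tame blocks of finite groups}, J. Algebra 608 (2022).
\bibitem{Pl} W. Plesken, \emph{Group rings of finite groups over $p$-adic integers}, Lecture Notes in Math. 1026, Springer, 1983.
\bibitem{Ri} J. Rickard, \emph{Lifting theorems for tilting complexes}, J. Algebra 142 (1991).
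\bibitem{Ru} L. Ruhstorfer, \emph{The Alperin--McKay and blockwise Alperin weight conjectures for the prime $2$}, Ann. of Math. 201 (2025).
\bibitem{S14} B. Sambale, \emph{Blocks of finite groups and their invariants}, Lecture Notes in Math. 2127, Springer, 2014.
\bibitem{S20} B. Sambale, \emph{Survey on perfect isometries}, arXiv:1910.05928.
\bibitem{S21} B. Sambale, \emph{Blocks with small-dimensional basic algebra}, arXiv:2005.13172.
\bibitem{Us} Y. Usami, \emph{On $p$-blocks with abelian defect groups and inertial index $2$ or $3$, I}, J. Algebra 119 (1988).
\end{thebibliography}

\end{document}
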